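\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{akcoglu}{Akcoglu Dilation Theorem (\cite{AS77})}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dilations of Fourier multipliers]{Isometric dilations of Fourier multipliers and unimodular correlations}
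\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akcoglu's theorem states that a positive contraction on a classical $L^p$ space dilates to an invertible isometry. We determine the countable groups $G$ for which this remains true of all completely positive contractive Fourier multipliers on $L^p(\VN(G))$, where $1<p<\infty$ and $p\neq2$: they are the groups whose center has index at most $4$. In particular, there are such multipliers with no isometric dilation, which answers a question of C.~Arhancet. We also show that the abelian groups are the only ones on which every normalized positive definite function is the correlation function of a circle valued function in a measure preserving system. This decides, for each group, a question of S.~Farhangi and R.~Tucker-Drob. They are also the only groups on which every unital completely positive Fourier multiplier is factorizable.
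\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Introduction}
Much of the ergodic theory of positive operators rests on the following result, which reduces questions about contractions to questions about isometries:

\begin{akcoglu}
Let $1<p<\infty$ and let $T$ be a positive contraction on $L^p(\Omega)$. Then there exist a measure space $\Omega'$, contractions $J\colon L^p(\Omega)\to L^p(\Omega')$ and $Q\colon L^p(\Omega')\to L^p(\Omega)$, and an invertible isometry $U$ of $L^p(\Omega')$, such that
$$T^k=QU^kJ\quad\text{for every }k\geq0.$$
\end{akcoglu}

M.~Junge and C.~Le~Merdy \cite{JL07} showed that the noncommutative analogue fails for general completely positive contractions. It is natural to hope that it survives for Fourier multipliers on the von Neumann algebra $\VN(G)$ of a group. It does when $G$ is abelian, by the theorem above, and when the symbol is real, by a result of \'E.~Ricard \cite{Ri08}. The first half of the next question was raised by C.~Arhancet \cite[end of Section~5]{Ar19}:

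\begin{question}
Is there a completely positive contractive Fourier multiplier on $L^p(\VN(G))$ that has no isometric dilation on any noncommutative $L^p$ space? For which groups $G$ does this happen?
\end{question}

We show that for $p\neq2$ such a multiplier exists exactly when the center of $G$ has index greater than $4$ (see Theorem~\ref{T:dil}). The closest earlier result is due to C.~Le~Merdy and S.~Zadeh \cite{LZ25}. They found, on the symmetric group $S_3$, a unital completely positive multiplier that is not factorizable, meaning that it cannot be dilated to an automorphism. This does not answer Question~1, because isometries of $L^p$ spaces may involve anti-homomorphisms as well as homomorphisms. The distinction matters: the quaternion group carries non-factorizable multipliers, and all of them have isometric dilations (see Corollary~\ref{C:gap}).

The most direct way to dilate a multiplier is to write its symbol as the correlation function of a circle valued function. For abelian groups this is always possible, and S.~Farhangi and R.~Tucker-Drob \cite[Question~3.7]{FT24} asked about other groups:

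\begin{question}
Let $G$ be a countable group. Is every normalized positive definite function on $G$ the correlation function of a circle valued function in some measure preserving system?
\end{question}

The answer was known to be negative for particular groups. Farhangi and S.~Rodr\'iguez Mart\'in \cite[Section~5.2]{FR26} have announced an example on the free group $F_2$ that is not the correlation of any bounded function, and examples on certain finite groups follow from \cite{CN13,LZ25}. We show that the answer is negative for \emph{every} non-abelian group, even if one allows unitary operators as values and gives up stationarity (see Theorem~\ref{T:cor}). A general group need not have any non-trivial finite dimensional representation, so the problem does not reduce to those examples. Instead we exploit the rigidity of unimodular sequences whose frequencies lie in two narrow bands.

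Precise statements are given in the next section.

\section{Main results}
We begin by fixing notation. Throughout, $G$ is a countable discrete group with center $Z(G)$ and commutator subgroup $G'$, and $P_1(G)$ is the set of positive definite functions $\vp$ on $G$ with $\vp(e)=1$.

A \emph{tracial algebra} $(N,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and we write $\ip xy:=\tau(y^*x)$. The tracial algebra $(\VN(G),\tau_G)$ is generated by the left translations $\lambda_g$. The Fourier multiplier with symbol $\vp$ is given by $M_\vp\lambda_g:=\vp(g)\lambda_g$. It is a completely positive contraction on $L^p(\VN(G))$ exactly when $\vp$ is positive definite and $\vp(e)\leq1$. A \emph{Jordan homomorphism} is a linear map $\theta$ with $\theta(x^*)=\theta(x)^*$ and $\theta(x^2)=\theta(x)^2$.

\begin{definition}
An operator $T$ on $L^p(\VN(G))$ has an \emph{isometric dilation} if there exist a von Neumann algebra $\mathcal N$, contractions $J\colon L^p(\VN(G))\to L^p(\mathcal N)$ and $Q\colon L^p(\mathcal N)\to L^p(\VN(G))$, and an invertible isometry $U$ of $L^p(\mathcal N)$, such that $T^k=QU^kJ$ for every $k\geq0$. For $\vp\in P_1(G)$ we say that
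\begin{enumerate}
\item $M_\vp$ is \emph{factorizable} if there are unital normal $*$-homomorphisms $\theta,\theta'$ from $\VN(G)$ to a tracial algebra such that
\begin{equation}\label{E:fac}
\ip{\theta'(\lambda_g)}{\theta(\lambda_h)}=\vp(g)\,\mathbf 1_{g=h}\quad\text{for all }g,h\in G;
\end{equation}
\item $M_\vp$ is \emph{Jordan factorizable} if \eqref{E:fac} holds for some unital normal Jordan homomorphisms $\theta,\theta'$;
\item $\vp$ is a \emph{unimodular correlation} if there are a measure preserving action $(T_g)_{g\in G}$ on a probability space $(X,\mu)$ and a measurable $f\colon X\to\T$ such that $\vp(g)=\int f(T_g^{-1}x)\overline{f(x)}\,d\mu$ for all $g\in G$;
\item $\vp$ is a \emph{unitary correlation} if there are unitaries $(u_g)_{g\in G}$ in a tracial algebra such that $\ip{u_g}{u_h}=\vp(h^{-1}g)$ for all $g,h\in G$.
\end{enumerate}
\end{definition}

Taking $g=e$ or $h=e$ in \eqref{E:fac} shows that $\theta$ and $\theta'$ preserve the traces. So \eqref{E:fac} says that $M_\vp=\theta^*\theta'$, and (1) is the notion introduced in \cite{AD06}. By \cite[Theorem~4.4]{HM11} it is equivalent to the absolute dilatability studied in \cite{LZ25}.

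\subsection{Isometric dilations}
Our first result answers Question~1.

\begin{theorem}\label{T:dil}
Let $1<p<\infty$ and $p\neq2$. The following are equivalent:
\begin{enumerate}[(i)]
\item Every completely positive contractive Fourier multiplier on $L^p(\VN(G))$ has an isometric dilation.
\item $[G:Z(G)]\leq4$.
\end{enumerate}
If (ii) fails, then there is a finitely supported $\vp\in P_1(G)$ such that $M_\vp$ has no isometric dilation for any such $p$.
\end{theorem}

\begin{remarks}
$\bullet$ In the negative direction we use only the relations $QJ=\mathrm{Id}$ and $QUJ=M_\vp$. We do not assume that $J,Q,U$ are positive or completely contractive, or that $\mathcal N$ is semifinite.

$\bullet$ An explicit multiplier on $S_3$ with no isometric dilation is given at the end of Section~\ref{S:noncentral}.
\end{remarks}

\subsection{Unimodular correlations}
Our second result answers Question~2 for each group.

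\begin{theorem}\label{T:cor}
The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is abelian.
\item Every $\vp\in P_1(G)$ is a unimodular correlation.
\item $M_\vp$ is factorizable for every $\vp\in P_1(G)$.
\item Every $\vp\in P_1(G)$ is a unitary correlation.
\end{enumerate}
\end{theorem}

\begin{remark}
That (i) implies (ii) and (iii) is known \cite[Lemma~3.4]{FT24}, \cite{LZ25}; the new implication is (iv)$\Rightarrow$(i). For finite $G$, being a unitary correlation is equivalent to the factorizability of the Schur multiplier with matrix $(\vp(h^{-1}g))$, and non-factorizable channels violate the asymptotic quantum Birkhoff conjecture \cite[Proposition~2.8 and proof of Theorem~6.1]{HM11}. Hence the construction of J.~Crann and M.~Neufang \cite{CN13} yields counterexamples to that conjecture from every finite non-abelian group.
\end{remark}

Comparing the two theorems, we get:

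\begin{corollary}\label{C:gap}
If $[G:Z(G)]=4$, for instance if $G$ is the quaternion or the dihedral group of order $8$, then there is $\vp\in P_1(G)$ such that $M_\vp$ is not factorizable but has an isometric dilation for every $1<p<\infty$.
\end{corollary}

\subsection{Open problems}
Our proof of Theorem~\ref{T:cor} uses the identity $|f|=1$ in an essential way, and it gives no information about bounded functions.

\medskip\noindent{\bf Problem 1.} {\em Suppose that every positive definite function on $G$ is the correlation function of a bounded function. Must $G$ be virtually abelian?}

\medskip
The finiteness of the trace enters Theorem~\ref{T:dil} from the first step.

\medskip\noindent{\bf Problem 2.} {\em Does Theorem~\ref{T:dil} extend to non-discrete locally compact groups?}

\section{From dilations to Jordan factorizations}
We use the following theorem of E.~St\o rmer \cite[Theorem~3.3]{St65}. If $\theta$ is a unital Jordan homomorphism, then the von Neumann algebra generated by its range has a central projection $z$ such that $z\theta$ is multiplicative and $(1-z)\theta$ is anti-multiplicative. We say that $z$ \emph{splits} $\theta$. It follows that $\theta$ maps unitaries to unitaries, that $\theta(xyx)=\theta(x)\theta(y)\theta(x)$, and that $\theta(xy)=\theta(x)\theta(y)=\theta(y)\theta(x)$ whenever $xy=yx$.

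Let $\mathcal J(G)$ be the set of $\vp\in P_1(G)$ for which $M_\vp$ is Jordan factorizable.

\begin{lemma}\label{L:perm}
The set $\mathcal J(G)$ is convex and closed under pointwise limits. If $H\leq G$ and $\vp\in\mathcal J(G)$, then $\vp|_H\in\mathcal J(H)$.
\end{lemma}
\begin{proof}
For convexity take direct sums, and for the last claim restrict $\theta,\theta'$ to $\VN(H)$. For limits take the tracial ultraproduct of the factorizations. The limiting Jordan homomorphisms preserve the traces, and hence are normal.
\end{proof}

We also need the description of isometries due to F.~Yeadon \cite[Theorem~2]{Ye81}, in the form given for arbitrary $\mathcal N$ in \cite[Section~3]{JRS05}. Here $\operatorname{Tr}$ is the canonical functional on $L^1(\mathcal N)$.

\begin{theorem}\label{T:Yeadon}
Let $(M,\tau)$ be a tracial algebra, $1<p<\infty$, $p\neq2$, and let $J\colon L^p(M)\to L^p(\mathcal N)$ be an isometry. Let $J(1)=wB$ be the polar decomposition. Then there is a normal Jordan homomorphism $\theta\colon M\to\mathcal N$, with $\theta(1)=w^*w$ and with range commuting with $B$, such that $J(x)=wB\theta(x)$ and $\operatorname{Tr}(B^p\theta(x))=\tau(x)$ for every $x\in M$.
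\end{theorem}

The use of the structure of isometries to obstruct dilations goes back to \cite{JL07}. C.~Duquet \cite{Du24} used it to obtain factorizations of Schur multipliers from completely isometric dilations, and the first half of the next proof is in the same spirit.

\begin{proposition}\label{P:jordan}
Let $\vp\in P_1(G)$ and $1<p<\infty$. If $p\neq2$ and $M_\vp$ has an isometric dilation, then $\vp\in\mathcal J(G)$. Conversely, if $\vp\in\mathcal J(G)$, then $rM_\vp$ has an isometric dilation for every $r\in[0,1]$.
\end{proposition}
\begin{proof}
Write $M:=\VN(G)$. Suppose that $QJ=\mathrm{Id}$ and $QJ'=M_\vp$, where $J':=UJ$. Then $J$ and $J'$ are isometries, and
$$\|J1+J'1\|_p\geq\|Q(J1+J'1)\|_p=2.$$
Since $L^p(\mathcal N)$ is strictly convex, $J1=J'1$. So Theorem~\ref{T:Yeadon} gives $J(x)=wB\theta(x)$ and $J'(x)=wB\theta'(x)$ with the same $w$ and $B$. Let $N$ be the von Neumann algebra with unit $w^*w$ generated by the ranges of $\theta$ and $\theta'$. It commutes with $B$, so $\tau:=\operatorname{Tr}(B^p\,\cdot)$ is a faithful normal tracial state on $N$.

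For $h\in G$, the two functionals
$$y\mapsto\tau_G(\lambda_h^*Qy),\qquad y\mapsto\operatorname{Tr}\big(\theta(\lambda_h)^*B^{p-1}w^*y\big)$$
on $L^p(\mathcal N)$ have norm at most $1$ and take the value $1$ at the unit vector $J\lambda_h$. Since $L^p(\mathcal N)$ is smooth, they coincide. Evaluating them at $J'\lambda_g$ gives \eqref{E:fac}.

Conversely, let $\theta,\theta'\colon M\to N$ satisfy \eqref{E:fac}, and let $z$ split $\theta$. Give $\tilde M:=M\oplus M^\op$ and $\tilde N:=N\oplus N^\op$ the averaged traces $\tilde\tau$, and define
$$\alpha(x,y):=\big(z\theta(x)+(1-z)\theta(y),\ z\theta(y)+(1-z)\theta(x)\big).$$
This is a unital trace preserving $*$-homomorphism $\tilde M\to\tilde N$. Define $\alpha'$ from $\theta'$ in the same way, and let $\tilde T:=\alpha^*\alpha'$ and $j(x):=(x,x)$. Since $\alpha'(j(x))=(\theta'(x),\theta'(x))$, for $a,b,x\in M$ we have
$$\tilde\tau\big(\alpha(a,b)\,\alpha'(j(x))\big)=\tfrac12\tau\big(\theta(a+b)\theta'(x)\big)=\tfrac12\tau_G\big((a+b)M_\vp x\big)=\tilde\tau\big((a,b)\,j(M_\vp x)\big).$$
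Hence $\tilde Tj=jM_\vp$.

By \cite[Theorem~4.4]{HM11}, a factorizable map such as $\tilde T$ satisfies $\tilde T^k=\iota^*\gamma^k\iota$ for all $k\geq0$. Here $\iota$ is a unital trace preserving embedding of $\tilde M$ into a tracial algebra $R$, and $\gamma$ is a trace preserving automorphism of $R$. (The result is stated there for states; pass to the centralizer to get a trace.) The maps $j$ and $q(x,y):=(x+y)/2$ are contractive on $L^p$, and $qj=\mathrm{Id}$. Therefore
$$M_\vp^k=(q\iota^*)\,\gamma^k\,(\iota j)\quad\text{for every }k\geq0.$$
Finally, let $\nu$ be a probability measure on $\T$ with $\int\zeta^k\,d\nu=r^k$ for all $k\geq0$. To dilate $rM_\vp$, tensor $\gamma$ with multiplication by $\zeta$ on $L^p(\T,\nu)$.
\end{proof}

\section{Groups whose center has index four}
On these groups an anti-automorphism, which is conjugation in the case of the quaternions, allows us to factorize every multiplier.

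\begin{proposition}\label{P:four}
If $[G:Z(G)]=4$, then $\mathcal J(G)=P_1(G)$.
\end{proposition}
\begin{proof}
The quotient $G/Z(G)$ is not cyclic, so it is the Klein group. Hence $G'=\{e,c\}$ with $c$ central. Two elements have commutator $c$ exactly when they lie in distinct non-trivial cosets of $Z(G)$. It follows that the map that fixes $Z(G)$ and sends $g$ to $cg$ for $g\notin Z(G)$ is an anti-automorphism of $G$. Let $\kappa$ be the induced $*$-anti-automorphism of $M:=\VN(G)$.

By Lemma~\ref{L:perm} and the Krein--Milman theorem, it suffices to treat $\vp(g)=\ip{\pi(g)\xi}{\xi}$ with $\pi$ irreducible. If $\pi(c)=1$, then $\vp$ is a character and $M_\vp$ is an automorphism, so we are done. Suppose that $\pi(c)=-1$. Then $\pi$ acts on $\C^2$, it is scalar on $Z(G)$, and it has trace zero off $Z(G)$.

Let $P$ be the projection onto $\xi$ and let $q:=(1-\lambda_c)/2$. Give $A:=qM\otimes M_2(\C)$ the trace $\tau_G\otimes\tr$, where $\tr(1)=1$; its total mass is $1/2$. Define unital maps $M\to A$ by
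$$\Delta_\pi(\lambda_g):=q\lambda_g\otimes\pi(g),\qquad K_P(x):=qx\otimes P+q\kappa(x)\otimes(1-P).$$
The first is a normal $*$-homomorphism, by Fell's absorption principle, and the second is a normal Jordan homomorphism.

We have $K_P(\lambda_h)=q\lambda_h\otimes S_h$, where $S_h=1$ if $h\in Z(G)$ and $S_h=2P-1$ otherwise. In both cases $S_{ch}=S_h$ and $\tr(S_h\pi(h))=\vp(h)$. Hence
\begin{equation}\label{E:half}
\ip{\Delta_\pi(\lambda_g)}{K_P(\lambda_h)}=\tfrac12(\mathbf 1_{h=g}-\mathbf 1_{h=cg})\,\vp(g).
\end{equation}
On the tracial algebra $A\oplus A$ let
$$\theta:=K_P\oplus\Delta_{\bar\pi},\qquad\theta':=\Delta_\pi\oplus K_{\bar P},$$
where the bars denote entrywise complex conjugation. Using \eqref{E:half} for $(\pi,P)$ and for $(\bar\pi,\bar P)$, we get
$$\ip{\theta'(\lambda_g)}{\theta(\lambda_h)}=\tfrac12(\mathbf 1_{h=g}-\mathbf 1_{h=cg})\,(\vp(g)+\vp(h)).$$
Since $\vp(cg)=-\vp(g)$, this is \eqref{E:fac}.
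\end{proof}

\section{Groups with a non-central square}\label{S:noncentral}
In this section we prove the following:

\begin{proposition}\label{P:noncentral}
Suppose that $s,t\in G$ and $s^2t\neq ts^2$. Then there is a unit vector $\xi\in\ell^2(G)$ such that $\vp(g):=\ip{\lambda_g\xi}{\xi}$ is not a unitary correlation and does not belong to $\mathcal J(G)$.
\end{proposition}

The vector $\xi$ has two frequency bands along $s$, one of them of small amplitude $\ve$. In any realization by unitaries the weak band is forced to have $L^1$ norm $\ve^2$, so it hardly correlates with any bounded element. On the other hand, $t$ couples the two bands at order $\ve$. For related rigidity properties of unimodular stationary sequences with small spectrum, see \cite{BSW18}.

\subsection{Sequences with prescribed frequencies}
For $\psi(\zeta)=\sum_k\widehat\psi(k)\zeta^k$ in $C^\infty(\T)$ and a bounded sequence $x=(x_n)_{n\in\Z}$ in a Banach space, let
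$$(\psi\cdot x)_n:=\sum_k\widehat\psi(k)x_{n+k}.$$
We say that $x$ \emph{has frequencies in} a closed set $K\subset\T$ if $\psi\cdot x=0$ whenever $\psi$ vanishes near $K$. In that case $\psi\cdot x=x$ whenever $\psi=1$ near $K$.

For example, if $U$ is unitary with spectral measure $E$ and $\eta=E(K)\eta$, then $(U^n\eta)$ has frequencies in $K$. Bounded linear maps preserve the property. Bounded conjugate linear maps, and the reflection $n\mapsto-n$, replace $K$ by $K^{-1}$.

\begin{lemma}\label{L:product}
If $x$ and $y$ have frequencies in $K$ and $L$, and $\Phi$ is a bounded bilinear map, then $(\Phi(x_n,y_n))$ has frequencies in $KL$.
\end{lemma}
\begin{proof}
Let $\psi$ vanish near $KL$. Choose smooth $\psi_1,\psi_2$, equal to $1$ near $K$ and $L$ respectively, such that $F(\zeta,\zeta'):=\psi_1(\zeta)\psi_2(\zeta')\psi(\zeta\zeta')$ is identically zero. Substituting $x=\psi_1\cdot x$ and $y=\psi_2\cdot y$ gives
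\[\sum_k\widehat\psi(k)\Phi(x_{n+k},y_{n+k})=\sum_{i,j}\widehat F(i,j)\Phi(x_{n+i},y_{n+j})=0.\qedhere\]
\end{proof}

Let $U$ be a unitary operator with spectral measure $E$, and let $I_0,I_1\subset\T$ be closed sets with
\begin{equation}\label{E:sep}
I_0^{-1}I_1\cap\big(I_0^{-1}I_0\cup I_1^{-1}I_1\cup I_1^{-1}I_0\big)=\emptyset,\qquad I_0I_1\cap(I_0I_0\cup I_1I_1)=\emptyset.
\end{equation}
For unit vectors $\xi_i$ in the range of $E(I_i)$ and $0<\ve<1$, let
\begin{equation}\label{E:xi}
\xi:=\sqrt{1-\ve^2}\,\xi_0+\ve\,\xi_1.
\end{equation}
The sets $I_0,I_1$ are disjoint, so $\xi$ is a unit vector and $\xi_0,\xi_1$ lie in the closed span of $\{U^n\xi\}$.

\begin{lemma}\label{L:sparse}
Let $W$ be an isometry from the closed span of $\{U^n\xi\}$ into $L^2(N,\tau)$ such that every $u_n:=WU^n\xi$ is a unitary of $N$. Write $u_n=a_n+b_n$, where
$$a_n:=\sqrt{1-\ve^2}\,WU^n\xi_0,\qquad b_n:=\ve\,WU^n\xi_1.$$
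Then $\|b_n\|_1=\|b_n\|_2^2=\ve^2$ for every $n\in\Z$.
\end{lemma}
\begin{proof}
In $L^1(N)$ we have
$$1=a_n^*a_n+b_n^*b_n+b_n^*a_n+a_n^*b_n.$$
By Lemma~\ref{L:product}, the four sequences on the right have frequencies in $I_0^{-1}I_0$, $I_1^{-1}I_1$, $I_1^{-1}I_0$ and $I_0^{-1}I_1$ respectively. The constant sequence has frequencies in $\{1\}\subset I_0^{-1}I_0$. By \eqref{E:sep} we may apply a function $\psi$ that equals $1$ near the last set and vanishes near the other three. This gives $a_n^*b_n=0$. Hence $u_n^*b_n=b_n^*b_n$, and
\[\|b_n\|_1=\|u_n^*b_n\|_1=\|b_n\|_2^2=\ve^2.\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:noncentral}}
Let $U:=\lambda_s$ and $V:=\lambda_t$. Since $V$ does not commute with $U^2$, there are disjoint closed sets $K_0,K_1\subset\T$ whose preimages $K_0',K_1'$ under squaring satisfy $E(K_1')VE(K_0')\neq0$. Otherwise $V$ would commute with all spectral projections of $U^2$.

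Cut $K_0'$ and $K_1'$ into finitely many Borel pieces of small diameter. For some pair of pieces, with closures $I_0,I_1$, we have $E(I_1)VE(I_0)\neq0$. The quantity $|\zeta_0^2-\zeta_1^2|$ is bounded below on $K_0'\times K_1'$, so \eqref{E:sep} holds once the diameters are small enough. Choose unit vectors $\xi_i$ in the range of $E(I_i)$ with
$$c_1:=\ip{V\xi_0}{\xi_1}\neq0,\qquad c_2:=\ip{V\xi_0}{\xi_1}+\ip{V\xi_1}{\xi_0}\neq0.$$
The second condition is arranged by multiplying $\xi_1$ by a suitable element of $\T$. We show that the vector \eqref{E:xi} has the required properties when $\ve$ is small.

\smallskip\noindent{\bf Unitary correlations.}
Suppose that $\ip{u_g}{u_h}=\vp(h^{-1}g)$ for unitaries $u_g$. Then $W\lambda_g\xi:=u_g$ defines an isometry on the closed span of the orbit of $\xi$. By Lemma~\ref{L:sparse},
$$\ve\,|\ip{V\xi}{\xi_1}|=|\ip{u_t}{b_0}|\leq\|b_0\|_1=\ve^2.$$
This fails for small $\ve$, since $\ip{V\xi}{\xi_1}\to c_1$ as $\ve\to0$.

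\smallskip\noindent{\bf Jordan factorizations.}
Suppose that Jordan homomorphisms $\theta,\theta'$ satisfy \eqref{E:fac}. Write $\rho_g:=\theta(\lambda_g)$ and $\rho'_g:=\theta'(\lambda_g)$, and let
$$u_n:=(\rho'_s)^n\rho_s^{-n},\qquad v_n:=\rho_s^{-n}(\rho'_s)^n.$$
Jordan homomorphisms preserve powers of unitaries, so
$$\ip{u_n}{u_m}=\ip{v_n}{v_m}=\vp(s^{n-m})=\ip{U^n\xi}{U^m\xi}.$$
Thus Lemma~\ref{L:sparse} applies to both sequences and gives decompositions $u_n=a_n+b_n$ and $v_n=a_n'+b_n'$. Since $\rho_{s^nts^n}=\rho_s^n\rho_t\rho_s^n$, and likewise for $\rho'$, we get
\begin{equation}\label{E:triple}
\vp(s^nts^n)=\tau(\rho_t^*v_n\rho_t'u_n)=\tau(\rho_t^*a_n'\rho_t'a_n)+r_n,
\end{equation}
where
$$r_n:=\tau(\rho_t^*b_n'\rho_t'u_n)+\tau(\rho_t^*v_n\rho_t'b_n)-\tau(\rho_t^*b_n'\rho_t'b_n).$$
We have $|r_n|\leq\|b_n'\|_1+\|b_n\|_1+\|b_n'\|_2\|b_n\|_2=3\ve^2$.

Fix a smooth $\psi$, independent of $\ve$, that equals $1$ near $I_0I_1$ and vanishes near $I_0I_0\cup I_1I_1$. By Lemma~\ref{L:product}, the sequence $\tau(\rho_t^*a_n'\rho_t'a_n)$ has frequencies in $I_0I_0$. Therefore
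$$\Big|\sum_n\widehat\psi(n)\vp(s^nts^n)\Big|\leq3\ve^2\sum_n|\widehat\psi(n)|.$$
On the other hand, $\vp(s^nts^n)=\ip{VU^n\xi}{U^{-n}\xi}$, and $\ip{VU^n\xi_i}{U^{-n}\xi_j}$ has frequencies in $I_iI_j$. So the sum on the left equals $\ve\sqrt{1-\ve^2}\,c_2$. For small $\ve$ this is a contradiction. \qed

\begin{example}
Let $G=S_3=\langle s,t\mid s^3=t^2=(st)^2=e\rangle$ and $\omega:=e^{2\pi i/3}$. Let $s$ act on $\C^2$ as $\operatorname{diag}(\omega,\bar\omega)$, let $t$ exchange the coordinates, and let $\xi:=(2,1)/\sqrt5$. Then
$$\vp(s)=\overline{\vp(s^2)}=\frac{4\omega+\bar\omega}5,\qquad\vp(t)=\frac45,\qquad\vp(st)=\vp(s^2t)=-\frac25.$$
Here $I_0=\{\omega\}$, $I_1=\{\bar\omega\}$, $\ve^2=1/5$ and $s^nts^n=t$. In a Jordan factorization we would have $a_n=\omega^na_0$ and $a_n'=\omega^na_0'$. Averaging \eqref{E:triple} over $n=0,1,2$ would then give $4/5\leq3/5$. So $M_\vp$ has no isometric dilation for any $p\neq2$.
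\end{example}

\section{Groups in which all squares are central}
Throughout this section every square in $G$ is central. Then $G/Z(G)$ is a vector space over $\mathbb F_2$, commutators are central, the commutator map is bimultiplicative, and $[g,h]^2=[g^2,h]=e$. Each character $\chi$ of $G'$ defines an alternating bilinear form $B_\chi$ on $G/Z(G)$ by
$$\chi([g,h])=(-1)^{B_\chi(g,h)}.$$
We have $B_{\chi\psi}=B_\chi+B_\psi$, and no non-zero vector lies in the radical of all these forms.

\subsection{Pauli states}
Fix $\chi$. Let $H\leq G$ be generated by $k\geq1$ mutually orthogonal hyperbolic pairs $s_i,t_i$ for $B_\chi$, possibly together with one further element $r$ orthogonal to all of them. The group $H'$ is finite, and $|H'|^{-1}\sum_{c\in H'}\chi(c)c$ is a non-zero central projection of $C^*(H)$. Hence $H$ has an irreducible representation $\pi$ in which $H'$ acts by $\chi$.

The operators $\pi(g)$ have scalar squares, and they commute or anticommute according to $B_\chi$. So $\pi(r)$ is scalar, and we may identify the space of $\pi$ with $(\C^2)^{\otimes k}$ in such a way that $\pi(s_i)$ and $\pi(t_i)$ are scalar multiples of the Pauli matrices $\sigma_1$ and $\sigma_3$ in the $i$-th factor. Let $\eta\in\C^2$ be a unit vector with
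$$\eta\eta^*=\tfrac12\big(1+(\sigma_1+\sigma_2+\sigma_3)/\sqrt3\big),$$
and let $\xi:=\eta^{\otimes k}$. We call $\vp(g):=\ip{\pi(g)\xi}{\xi}$ a \emph{Pauli state} on $H$ of dimension $d:=2^k$.

This function is an extreme point of $P_1(H)$, and $\vp(s_1)\neq0$. The conjugates of $\eta\eta^*$ by $1,\sigma_1,\sigma_2,\sigma_3$ span $M_2(\C)$, so the projections onto the vectors $\pi(g)\xi$ span $M_d(\C)$. The next lemma is a variant of the extreme point argument in \cite[Corollary~2.3]{HM11}, which was applied to groups in \cite{CN13}.

\begin{lemma}\label{L:span}
Let $\vp$ be a Pauli state of dimension $d$ on $H$, and let $z$ be a projection in a tracial algebra $(N,\tau)$. Suppose that elements $x_g\in N$ satisfy
$$x_gx_g^*=z,\qquad\ip{x_g}{x_h}=\tau(z)\,\vp(h^{-1}g)\qquad\text{for all }g,h\in H.$$
Then $d\,\tau(z)\leq1$. In particular, $\vp$ is not a unitary correlation.
\end{lemma}
\begin{proof}
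The second identity gives a linear map $W\colon\C^d\to N$ with $W\pi(g)\xi=x_g$. Consider the linear map on $M_d(\C)$ that sends $vw^*$ to $(Wv)(Ww)^*-\ip vw z$. It vanishes on the projections onto the vectors $\pi(g)\xi$, so it is zero. Hence $W$ maps an orthonormal basis to $d$ partial isometries with final projection $z$ and mutually orthogonal initial projections. Each initial projection has trace $\tau(z)$.
\end{proof}

\subsection{Excluding Jordan factorizations}
\begin{proposition}\label{P:central}
If $[G:Z(G)]>4$, then there are a finitely generated subgroup $H\leq G$ and a Pauli state on $H$ that does not belong to $\mathcal J(H)$.
\end{proposition}
\begin{proof}
We first make some observations that apply to any Pauli state $\vp$ associated with $H$ and $\chi$. Suppose that $\vp$ has a Jordan factorization $\theta,\theta'$ in an algebra $N$, which we may assume is generated by the two ranges. Write $\rho_g:=\theta(\lambda_g)$ and $\rho_g':=\theta'(\lambda_g)$. By the case of equality in the Cauchy--Schwarz inequality,
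\begin{equation}\label{E:CS}
\rho_g'=\vp(g)\rho_g\quad\text{whenever }|\vp(g)|=1.
\end{equation}
In particular, $\rho'_c=\chi(c)\rho_c$ for $c\in H'$, and so $\rho_c$ is central in $N$.

Let $\psi$ be any character of $G'$. Then $q:=|H'|^{-1}\sum_{c\in H'}\psi(c)\rho_c$ is a central projection of trace $1/|H'|$. By \eqref{E:fac},
$$\tau(q\rho_g^*\rho_g')=\frac1{|H'|}\sum_{c\in H'}\psi(c)\,\tau(\rho_{gc}^*\rho_g')=\frac{\vp(g)}{|H'|}.$$
We replace $N$ by $qN$ with its normalized trace, and $\theta,\theta'$ by $q\theta,q\theta'$. Then \eqref{E:CS} persists, and
$$\vp(g)=\tau(\rho_g^*\rho_g'),\qquad\rho_c=\psi(c),\qquad\rho_c'=\psi(c)\chi(c)\qquad(g\in H,\ c\in H').$$
Let $z$ and $z'$ split $\theta$ and $\theta'$. We have $z\rho_g\rho_h=z\rho_{gh}$ and $(1-z)\rho_g\rho_h=(1-z)\rho_{hg}$. Hence
\begin{equation}\label{E:mult}
\rho_{gh}=\begin{cases}\rho_g\rho_h=\rho_h\rho_g&\text{if }B_\psi(g,h)=0,\\(2z-1)\rho_g\rho_h&\text{if }B_\psi(g,h)=1.\end{cases}
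\end{equation}
The same holds for $\rho'$, with $z'$ and $B_{\psi\chi}$ in place of $z$ and $B_\psi$.

For projections $y,y'$ commuting with the ranges of $\rho,\rho'$ respectively, let
$$\vp_{y,y'}(g):=\tau(y\rho_g^*y'\rho_g').$$
If $y\rho$ and $y'\rho'$ are multiplicative on a subgroup $L$, then the elements $x_g:=y'\rho_g'\rho_g^*y$ satisfy
\begin{equation}\label{E:gram}
\ip{x_g}{x_h}=\vp_{y,y'}(h^{-1}g)\quad\text{for all }g,h\in L.
\end{equation}
So $\vp_{y,y'}$ is positive definite on $L$. Passing to $N^\op$ does not change $\vp_{y,y'}$. Hence the same is true when both maps are anti-multiplicative, with $x_g$ formed in $N^\op$.

We now choose $H$, $\chi$ and $\psi$.

\smallskip\noindent{\bf Case 1: some $B_\chi$ has rank at least $4$.}
Let $H$ be generated by two orthogonal hyperbolic pairs for $B_\chi$, so that $d=4$, and let $\psi$ be trivial. By \eqref{E:mult}, $\rho$ is both multiplicative and anti-multiplicative. So both terms in
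$$\vp=\vp_{1,z'}+\vp_{1,1-z'}$$
are positive definite. Since $\vp$ is extreme, they equal $\tau(z')\vp$ and $\tau(1-z')\vp$. Applying Lemma~\ref{L:span} to $x_g=z'\rho_g'\rho_g^*$ gives $\tau(z')\leq1/4$. The same argument in $N^\op$ gives $\tau(1-z')\leq1/4$, a contradiction.

\smallskip\noindent{\bf Case 2: every $B_\chi$ has rank at most $2$.}
The space $G/Z(G)$ has dimension at least $3$ and the common radical is trivial, so there are two distinct non-zero forms $B_\chi$ and $B_\psi$. Each is a wedge product of two linear functionals, and their sum does not have rank $4$. Hence
$$B_\chi=\ell_1\wedge\ell_2,\qquad B_\psi=\ell_1\wedge\ell_3,\qquad B_{\psi\chi}=\ell_1\wedge(\ell_2+\ell_3)$$
for some linearly independent $\ell_1,\ell_2,\ell_3$. Choose $s,t,r\in G$ dual to $\ell_1,\ell_2,\ell_3$. Let $H:=\langle s,t,r\rangle$, let $\vp$ be a Pauli state of dimension $2$ associated with $\chi$, and let $L:=H\cap\ker\ell_1$. We have
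$$\vp=\vp_{z,z'}+\vp_{1-z,1-z'}+m,\qquad m:=\vp_{z,1-z'}+\vp_{1-z,z'},$$
and the first two terms are positive definite on $H$. We claim that $m$ is too.

Let $g\in H\setminus L$. Then $B_\psi(g,r)=B_{\psi\chi}(g,r)=1$. Since $\pi(r)$ is scalar, we have $\vp(gr)=\vp(g)\vp(r)$ and, by \eqref{E:CS}, $\rho'_r=\vp(r)\rho_r$. So \eqref{E:mult} gives
$$\vp(g)\vp(r)=\tau\big(\rho_r^*\rho_g^*(2z-1)(2z'-1)\rho_g'\rho_r'\big)=\vp(r)\big(\vp(g)-2m(g)\big).$$
Thus $m$ vanishes off $L$. On $L$ the forms $B_\psi$ and $B_{\psi\chi}$ vanish, so $\rho$ and $\rho'$ are multiplicative there, and $m|_L$ is positive definite by \eqref{E:gram}. The extension by zero of a positive definite function on a subgroup is positive definite, which proves the claim.

Since $\vp$ is extreme, all three terms are multiples of $\vp$. As $m(s)=0$ and $\vp(s)\neq0$, we get $m=0$. But $m(e)=\|z-z'\|_2^2$, so $z=z'$. If $z\neq0$, then by \eqref{E:gram} the unitaries $z\rho_g'\rho_g^*$ of $zNz$ show that $\vp$ is a unitary correlation. If $z=0$, we reach the same conclusion in $N^\op$. Either way we contradict Lemma~\ref{L:span}.
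\end{proof}

\section{Proof of Theorems~\ref{T:dil} and \ref{T:cor}}
\begin{proof}[Proof of Theorem~\ref{T:cor}]
We show that (i)$\Rightarrow$(ii), using the skew product that appears in \cite{FT24} and, for $G=\Z$, in \cite{BFW17}. By Bochner's theorem, $\vp(g)=\int\chi(g)\,d\sigma(\chi)$ for a probability measure $\sigma$ on $\widehat G$. Give $\widehat G\times\T$ the product of $\sigma$ and Haar measure, and let $T_g(\chi,\zeta):=(\chi,\overline{\chi(g)}\zeta)$ and $f(\chi,\zeta):=\zeta$.

We show that (ii)$\Rightarrow$(iii). In the crossed product $L^\infty(X,\mu)\rtimes G$, the homomorphisms $\theta(x):=x$ and $\theta'(x):=\bar fxf$ satisfy \eqref{E:fac}.

We show that (iii)$\Rightarrow$(iv). The unitaries $u_g:=\theta'(\lambda_g)\theta(\lambda_g)^*$ satisfy $\ip{u_g}{u_h}=\vp(h^{-1}g)$.

We show that (iv)$\Rightarrow$(i). Suppose that $G$ is not abelian. If some square is not central, then (iv) fails by Proposition~\ref{P:noncentral}. Otherwise, two non-commuting elements form a hyperbolic pair for some $B_\chi$. A Pauli state on the subgroup they generate is not a unitary correlation, by Lemma~\ref{L:span}. Its extension by zero belongs to $P_1(G)$ and is not a unitary correlation either.
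\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dil}]
Suppose that $[G:Z(G)]\leq4$. The quotient by the center is never cyclic and non-trivial, so the index is $1$ or $4$. Hence $\mathcal J(G)=P_1(G)$, by Theorem~\ref{T:cor} or Proposition~\ref{P:four}. Every completely positive contractive Fourier multiplier has the form $rM_\vp$ with $r\in[0,1]$ and $\vp\in P_1(G)$. So it has an isometric dilation, by Proposition~\ref{P:jordan}.

Suppose that $[G:Z(G)]>4$. By Proposition~\ref{P:jordan} it suffices to find a finitely supported $\vp\in P_1(G)\setminus\mathcal J(G)$.

If some square is not central, take the vector $\xi$ of Proposition~\ref{P:noncentral}. Since $\mathcal J(G)$ is closed, any finitely supported unit vector close enough to $\xi$ gives such a function.

If all squares are central, take $H$ and the Pauli state of Proposition~\ref{P:central}. The group $H$ is nilpotent, hence amenable, so this state is a pointwise limit of finitely supported elements of $P_1(H)$. By Lemma~\ref{L:perm}, one of these lies outside $\mathcal J(H)$, and its extension by zero lies outside $\mathcal J(G)$.
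\end{proof}

Corollary~\ref{C:gap} follows from Theorem~\ref{T:cor} together with Propositions~\ref{P:four} and \ref{P:jordan}.

\end{document}
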